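# A linear proof of Casale's theorem on the Galois groupoid of a codimension-one foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casale proved that a singular codimension-one foliation has a Godbillon–Vey sequence of length ℓ ≤ 3 if and only if its Galois groupoid lies in a 𝒟-groupoid of transverse rank ℓ. We give a short proof from the definitions. The linearized equations of the groupoid form a flat meromorphic system of size ℓ, and the Godbillon–Vey forms are sums of entries of its matrix. We also give elementary proofs of Casale's two companion theorems on first integrals.

## 1. Introduction

Let Δ ⊂ ℂⁿ be a polydisc centred at 0, and let K be its field of meromorphic functions. Let ω ≠ 0 be a holomorphic 1-form with ω∧dω = 0, defining a foliation 𝓕. As in [2], we study germs, so Δ may be shrunk.

A *Godbillon–Vey sequence of length 3* consists of ω and meromorphic 1-forms α, β with
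$$d\omega=\omega\wedge\alpha,\qquad d\alpha=\omega\wedge\beta,\qquad d\beta=\alpha\wedge\beta. \tag{GV}$$
It has *length 2* if β = 0. It has *length 1* if moreover α = dF/(kF) for some nonzero F ∈ K and some integer k ≥ 1, which means that $F^{1/k}\omega$ is closed. Shorter sequences are thus special cases of longer ones.

**Theorem A** (Casale [2, Théorème 3.2]). *Let ℓ ∈ {1,2,3}. Then 𝓕 has a Godbillon–Vey sequence of length ℓ if and only if its Galois groupoid is contained in a 𝒟-groupoid of transverse rank ℓ.*

**Previous proofs.** Malgrange defined the Galois groupoid in [8]. In [9] he announced Theorem A and proved one implication. Casale's complete proof [2] obtains the sequence in three stages.

1. It splits the groupoid in flow boxes, using Malgrange's generic involutivity and prolongation theorems.
2. It applies the classification of 𝒟-groupoids on a disc.
3. It glues the local normal forms into multivalued first integrals, and proves that the resulting forms are single-valued and extend meromorphically.

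In the algebraic setting, Casale [3] later obtained Godbillon–Vey sequences from Maurer–Cartan forms, again using the structure theory of 𝒟-groupoids. These are the simplest treatments I know.

**What is new.** The statements are Casale's, and the contribution is the proof, which uses none of the three stages. Ranks 2 and 3 follow from the identity dΩ = Ω∧Ω for one global matrix Ω. Rank 1 needs one further substitution into a single equation of the groupoid. For the converse we check the groupoid axioms directly, without the prolongation theorem.

Sections 2–4 contain the whole proof of Theorem A. Section 5 proves the other two principal theorems of [2]. Its main new ingredient is the short weight argument of Lemma 2.

The link between linear differential equations and affine or projective structures is classical. See [4, I.5] for curves and [5] for foliations.

## 2. Definitions and one lemma

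Let $\mathcal O_m=\mathcal O_{\Delta\times\Delta}[y_i^\sigma,\,1/\det]$, with 1 ≤ |σ| ≤ m, be the sheaf of equations on invertible m-jets of maps x ↦ y. Here det is the Jacobian determinant.

A *𝒟-groupoid* ([8], [2, Définition 1.2]) is a reduced ideal sheaf $I\subset\bigcup_m\mathcal O_m$, stable under the total derivatives $D_i$, such that each $I_m=I\cap\mathcal O_m$ is coherent. For large m, the ideal $I_m$ must vanish on the identity and be stable under inversion. It must also satisfy
$$\mathrm{comp}^*I_m\subset I_m\otimes1+1\otimes I_m \tag{C}$$
locally over (Δ∖Z)³, where comp is composition of jets and Z is a proper analytic subset.

We use two standard facts about coherence. A coherent ideal of $\mathcal O_m$ is generated by its global sections, by Cartan's Theorem A applied degree by degree. The saturation $\bigcup_N(J:h^N)$ of a finitely generated ideal J is coherent, because $\mathcal O_m$ is a Noetherian sheaf of rings [6, Appendix A].

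The *linearization* of E ∈ I is the operator on vector fields
$$\mathcal LE(\xi)=\partial_s|_{s=0}\,E\big(j(\mathrm{id}+s\xi)\big),$$
where j denotes the jet. The *Lie algebra* 𝔤 is the sheaf of fields killed by every 𝓛E. The groupoid is *admissible* if I contains the coefficients of $\varphi^*\omega\wedge\omega$ and 𝔤 contains all fields tangent to 𝓕.

The *transverse rank* of an admissible groupoid is the dimension of $\{\omega(\xi):\xi\in\mathfrak g_p\}$ at a generic point p. This is the dimension of the Lie algebra induced on a transversal, as in [2]. The Galois groupoid is the smallest admissible groupoid. So the second condition of Theorem A says exactly that an admissible groupoid of transverse rank ℓ exists.

**Lemma 1.** *Outside Z, the local flow $\varphi_s$ of a field ξ ∈ 𝔤 consists of solutions of I.*

*Proof.* For m large, let e(s,x) be the vector of values at $j_x\varphi_s$ of local generators of $I_m$. Applying (C) to $\varphi_{s+\varepsilon}=\varphi_\varepsilon\circ\varphi_s$ gives
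$$e(s+\varepsilon,x)=A\,e(s,x)+B\,e(\varepsilon,\varphi_s(x)),$$
with matrices A, B holomorphic in (s,ε,x). The last term is O(ε²), because ξ ∈ 𝔤. Hence $\partial_se=(\partial_\varepsilon A)|_{\varepsilon=0}\,e$. Since e(0,x) = 0, we get e = 0. ∎

**Notation.** Write $\omega=\sum w_i\,dx_i$, ordering the coordinates so that w₁ ≠ 0. Put $X=w_1^{-1}\partial_1$, so that ω(X) = 1. A prime denotes the Lie derivative along X, which commutes with d. Contracting ω∧dω = 0 with X and then differentiating gives
$$d\omega=\omega\wedge\omega',\qquad d\omega'=\omega\wedge\omega'',\qquad d\omega''=\omega'\wedge\omega''+\omega\wedge\omega'''. \tag{1}$$

## 3. From the groupoid to the sequence

Fix an admissible groupoid I.

### The linear system

For a vector field ξ put u = ω(ξ). The field ξ − uX is tangent to 𝓕, so 𝓛E(ξ) = 𝓛E(uX). Let 𝔞 be the K-span of the operators u ↦ 𝓛E(uX), for global E ∈ I. It is a left ideal of K[∂₁,…,∂ₙ], because $\mathcal L(D_iE)=\partial_i\circ\mathcal LE$. Put M = K[∂₁,…,∂ₙ]/𝔞, and write u also for the class of 1 in M.

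The linearization of $\varphi^*\omega\wedge\omega=0$ is (du + uω′)∧ω = 0. Contracting with X and differentiating twice, we obtain the following relations in M:
$$\begin{aligned}
du&=-\omega'u+\omega u',\\
du'&=-\omega''u+\omega u'',\\
du''&=-\omega'''u-\omega''u'+\omega'u''+\omega u'''.
\end{aligned} \tag{2}$$
Further differentiation shows that the K-span of u, u′, u″, … is stable under every ∂ᵢ, so it equals M.

If these elements are linearly independent, the first line of (2) generates 𝔞. Then 𝔤 contains every infinitesimal automorphism of 𝓕, and the transverse rank is infinite.

Otherwise $v=(u,\dots,u^{(r-1)})^{\mathsf T}$ is a basis of M for some r ≥ 0. Write dv = Ωv, where Ω is a matrix of meromorphic 1-forms on Δ. Since d²v = 0 and v is a basis,
$$d\Omega=\Omega\wedge\Omega,\qquad\text{and hence}\qquad d(\operatorname{tr}\Omega)=0. \tag{3}$$
Solutions of 𝔞 correspond to solutions of dv = Ωv. By Frobenius, these form an r-dimensional space at a generic point, whether one counts formal or convergent solutions. So r is the transverse rank.

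### Rank 2

Write u″ = au′ + bu with a, b ∈ K. By (2) and (3), the form α = −tr Ω = ω′ − aω is closed. By (1), dω = ω∧α. This is a sequence of length 2.

### Rank 3

Write u‴ = au″ + bu′ + cu. By (2),
$$\Omega=\begin{pmatrix}-\omega'&\omega&0\\-\omega''&0&\omega\\c\omega-\omega'''&b\omega-\omega''&a\omega+\omega'\end{pmatrix}.$$
The trace aω is closed. If a ≠ 0, we have a sequence of length 1, hence one of length 3. If a = 0, two entries of (3) read
$$d\Omega_{21}=\omega'\wedge\Omega_{21}+\omega\wedge\Omega_{31},\qquad d\Omega_{32}=\omega'\wedge\Omega_{32}-\omega\wedge\Omega_{31}.$$
Adding them shows that
$$\beta=-\tfrac12(\Omega_{21}+\Omega_{32})=\omega''-\tfrac b2\,\omega$$
satisfies dβ = ω′∧β. By (1), the triple (ω, ω′, β) satisfies (GV).

### Rank 1

Write u′ = au, so that du = −αu with α = ω′ − aω. Clearing denominators, we find E ∈ I and a holomorphic c ≠ 0 with
$$\mathcal LE(uX)=c\,(u'-au).$$
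Near a generic point p, take a nonvanishing solution u and put f = 1/u. Then df = fα, and fω is closed.

It suffices to show that f is algebraic over K. Indeed, its k conjugates then satisfy the same equation df = fα, so their product F ∈ K satisfies α = dF/(kF).

Write fω = dH with H(p) = 0, and use the chart
$$\kappa=(t,z)=(H,\ x_2-p_2,\dots,x_n-p_n).$$
Since $\omega(\partial_t)=u$, all constant fields of this chart lie in 𝔤. By Lemma 1, small translations of the chart solve E.

For q near p and λ ≠ 0, define a germ $\varphi_{q,\lambda}$ from q to p by
$$\kappa\circ\varphi_{q,\lambda}=\Big(\lambda\,\frac{H-H(q)}{f(q)},\ x_2-q_2,\dots,x_n-q_n\Big).$$
The target p is fixed, and every partial derivative of H of positive order lies in Kf. Therefore $P(q,\lambda)=E(j_q\varphi_{q,\lambda})$ belongs to K[λ,λ⁻¹].

The germ $\varphi_{q,f(q)}$ is a translation, so P(q,f(q)) = 0. On the other hand, $s\mapsto\varphi_{p,\,e^sf(p)}$ is the flow of $t\partial_t$, and
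$$\mathcal LE(t\partial_t)=c\big((Hu)'-aHu\big)=cH'u=c.$$
Since c(p) ≠ 0, we have P ≠ 0. Thus f is algebraic over K.

## 4. From the sequence to the groupoid

Let (ω,α,β) be a sequence of length ℓ. Choose a holomorphic h ≠ 0 such that X, α and β, and also $F^{\pm1}$ if ℓ = 1, have coefficients in 𝒪(Δ)[1/h]. Put U = {h ≠ 0}.

**The pseudogroup.** The equations (GV) say that the trace-free system
$$d\Psi=\begin{pmatrix}-\alpha/2&\omega\\-\beta/2&\alpha/2\end{pmatrix}\Psi \tag{4}$$
is flat. For p ∈ U, take the solution with Ψ(p) = Id and put $H_p=\Psi_{12}/\Psi_{11}$. Since det Ψ = 1, we have $dH_p=\omega/\Psi_{11}^2$.

Two fundamental solutions differ by a constant matrix, so the functions $H_p$ for nearby points p are Möbius functions of one another. If β = 0, then Ψ is triangular and $dH_p=\exp(\int_p\alpha)\,\omega$, so they are affine functions of one another.

Let 𝒫 be the set of invertible germs φ from a point p ∈ U to a point q ∈ U such that
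$$H_q\circ\varphi=\frac{\lambda H_p}{1-\mu H_p}$$
for constants λ ≠ 0 and μ. If ℓ ≤ 2, we require μ = 0. If ℓ = 1, we also require $F(q)\lambda^k=F(p)$, and the conditions then say that φ preserves $F\omega^{\otimes k}$.

The set 𝒫 is a groupoid. By the remarks above, a map whose germ at one point lies in 𝒫 also has its nearby germs in 𝒫.

Let I be the sheaf of all equations vanishing on the jets of 𝒫. It is reduced, vanishes on the identity, and is stable under total derivatives and inversion.

**Coherence and (C).** Put $\kappa_p=(H_p,\ x_2-p_2,\dots,x_n-p_n)$. By (4), the Taylor coefficients of $\kappa_p$ at p, as functions of p, lie in 𝒪(Δ)[1/h]. So does the inverse 1/w₁ of its Jacobian. After inverting h(p)h(q), we may therefore use the Taylor coefficients of $\kappa_q\circ\varphi\circ\kappa_p^{-1}$ as the variables of $\mathcal O_m$.

Let $c_j$ be the coefficient of $t^j$ in the first component T(t,z) of this map. The m-jets of 𝒫 are defined by the following equations:

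- the coefficients of T involving z vanish;
- $c_1^{\,j-2}c_j=c_2^{\,j-1}$ for 3 ≤ j ≤ m;
- c₂ = 0 if ℓ ≤ 2, and $c_1^k=F(p)/F(q)$ if ℓ = 1.

Modulo the first of these, c₁ divides the Jacobian and so is a unit. The equations thus eliminate some variables and leave the others free, except that for ℓ = 1 the variable c₁ takes k distinct values.

After multiplication by a unit, any equation reduces modulo this list to a polynomial in the remaining variables, of degree less than k in c₁ if ℓ = 1. Such a polynomial vanishes on 𝒫 only if it is zero. So the list generates $I_m$ once h(p)h(q) is inverted. Hence $I_m$ is the saturation of a finitely generated ideal, and is coherent.

For $E\in I_m$, the equation $\mathrm{comp}^*E$ vanishes on composable pairs from 𝒫. The same reduction, applied in both factors, gives (C) with Z = {h = 0}.

**The rank.** In a chart $(t,z)=\kappa_p$, the ideal I contains the derivatives $T_{z_i}$. For ℓ = 1, 2, 3 respectively, it also contains
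$$T_t^k-1,\qquad T_{tt},\qquad 2T_tT_{ttt}-3T_{tt}^2 .$$
Linearizing shows that, for ξ ∈ 𝔤, the function ξ(t) is a polynomial in t of degree less than ℓ. Conversely, every field with this property has its flow in 𝒫, and so lies in 𝔤.

In particular, tangent fields lie in 𝔤 on U, and hence everywhere by continuity. Since 𝒫 preserves 𝓕, the groupoid is admissible, and its transverse rank is ℓ. This completes the proof of Theorem A. ∎

## 5. The companion theorems

A *first integral* is an element H of a differential field extension of K with dH = H′ω and H′ ≠ 0. It is of *Riccati type* if it lies in a finite tower over K in which each step is algebraic or adjoins an element θ with
$$d\theta=\gamma_0+\theta\gamma_1+\theta^2\gamma_2,$$
the forms γᵢ being defined over the preceding field. It is of *Liouville type* if γ₂ = 0 at each step, and of *Darboux type* if γ₁ = γ₂ = 0 at each step.

An admissible groupoid is *proper* if some local automorphism of 𝓕 is not a solution.

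**Theorem B** (Casale [2, Théorèmes 4.2 and 6.4]).

**(a)** *𝓕 has a meromorphic, Darboux, Liouville or Riccati first integral if and only if it has an admissible groupoid of transverse rank 0, 1, 2 or 3, respectively.*

**(b)** *The following are equivalent.*

1. *The Galois groupoid is proper.*
2. *There is a first integral H with H, H′, H″, … algebraically dependent over K.*
3. *There is a first integral in a strongly normal extension of K.*

Condition 2 restates Casale's condition that the ring of a generic first integral, K[H, H′, H″, …][1/H′], has a nonzero prime differential ideal.

Write ≡ for congruence of 1-forms modulo ω, and consider the equations
$$dF\equiv kF\omega'\qquad(F\ne0,\ k\ge1), \tag{S1}$$
$$dg\equiv g\omega'+\omega'', \tag{S2}$$
$$d\rho\equiv2\rho\,\omega'+\omega'''. \tag{S3}$$
By (1), they say respectively that $F^{1/k}\omega$ is closed, that ω′ + gω is closed, and that (ω, ω′, ω″ + ρω) satisfies (GV). So a solution of (Sℓ) in K gives a sequence of length ℓ.

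### 5.1 A weight argument

Casale obtains the next lemma through the groupoid. Lei [7] gives an algebraic treatment for planar polynomial vector fields.

**Lemma 2.** *Condition 2 implies that one of (S1), (S2), (S3) has a solution in K.*

*Proof.* Suppose none does. Then K contains no first integral, since its derivative would solve (S1).

In K[T₀,T₁,…], give $T_j$ weight j, and let d act on coefficients. For i ≥ 0 define K-linear derivations by
$$e_iT_j=\binom j{i+1}T_{j-i},$$
with $e_iT_j=0$ for j ≤ i. Then e₀ multiplies by the weight, and $e_i$ lowers the weight by i. Evaluating on $T_j$ gives
$$[e_i,e_1]=\tfrac12(i+2)(i-1)\,e_{i+1}. \tag{5}$$

Leibniz's rule for $dH^{(j)}=(H'\omega)^{(j)}$ shows that, under the substitution $T_j=H^{(j)}$,
$$d\big(P(H,H',\dots)\big)\equiv dP+\sum_{i\ge0}(e_iP)\,\omega^{(i+1)}.$$

Well-order the monomials, comparing weights first. Among the nonzero relations satisfied by H, H′, …, choose P with least leading monomial. Normalize its leading coefficient to 1, and let ν be the weight of its leading monomial. Contracting
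$$dP+\sum_{i\ge0}(e_iP)\,\omega^{(i+1)}-\nu P\omega' \tag{6}$$
with any meromorphic tangent field gives a relation involving only smaller monomials. Hence (6) is ≡ 0.

Let $P_j$ be the part of P of weight ν − j. The part of (6) of weight ν gives dP₀ ≡ 0, so P₀ has constant coefficients. We show by induction on j ≥ 1 that $e_jP_0=0$ and $P_j=0$.

Given $P_1=\dots=P_{j-1}=0$, the part of (6) of weight ν − j reads
$$dP_j\equiv jP_j\,\omega'-(e_jP_0)\,\omega^{(j+1)}.$$
For j = 1 or 2, suppose some monomial has a nonzero coefficient ε ∈ ℂ in $e_jP_0$. Its coefficient in $-P_j/\varepsilon$ then solves (S2) or (S3), which is excluded. So e₁P₀ = e₂P₀ = 0, and (5) gives $e_jP_0=0$ for j ≥ 3. A nonzero coefficient of $P_j$ would now solve (S1), so $P_j=0$. This completes the induction.

Thus P = P₀ is killed by every $e_j$ with j ≥ 1. If the last variable occurring in P were $T_j$ with j ≥ 2, then $e_{j-1}P=T_1\,\partial P/\partial T_j$ would be nonzero. So $P=Q(T_0)T_1^\nu$ with 0 ≠ Q ∈ ℂ[T₀]. This forces H ∈ ℂ, contradicting H′ ≠ 0. ∎

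### 5.2 Proof of (a) in ranks 1, 2 and 3

By Theorem A, we may replace groupoids by sequences. Given a sequence, take Ψ as in (4), and put $g=-2\Psi_{21}/\Psi_{11}$ and $f=\Psi_{11}^{-2}$. Then
$$dg=\beta+g\alpha+\tfrac12g^2\omega,\qquad df=f(\alpha+g\omega),\qquad dH_p=f\omega.$$
So $H_p$ is of Riccati type. In length 2 we have g = 0, and $H_p$ is of Liouville type. In length 1, f is also algebraic, and $H_p$ is of Darboux type.

Conversely, a Riccati tower has finite transcendence degree, so Lemma 2 gives a sequence of length 3. This recovers the result of [1] for K.

For the other two types we descend the tower, following Singer's method [10]. In the top field, H′ solves (S1) and H″/H′ solves (S2). Across an algebraic step, take the norm of F or the normalized trace of g.

Across a transcendental step L(θ)/L with dθ = γ₀ + θγ₁, expand in L((1/θ)). We have
$$d(c\theta^m+\text{lower terms})=(dc+mc\gamma_1)\theta^m+\text{lower terms}.$$
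Also dγ₁ = 0, because d²θ = 0 and θ is transcendental.

- In the Darboux case γ₁ = 0, so the leading coefficient of F solves (S1) in L.
- In the Liouville case, if g contains no positive power of θ, its constant term solves (S2). Otherwise its leading term $c\theta^m$ gives a closed form dc/c + mγ₁ ≡ ω′. Writing this form as ω′ + g̃ω gives a solution g̃ ∈ L of (S2).

So (S1), respectively (S2), has a solution in K. ∎

### 5.3 Proof of (a) in rank 0

Let H ∈ K be a first integral. Apply Section 4 with ℓ = k = 1 and F = H′, choosing h so that H ∈ 𝒪(Δ)[1/h]. Add the equation H(p) = H(q). It is reduced, since dH does not vanish on U, so the same verification applies. Now 𝒫 consists of the germs preserving H, and the transverse rank is 0.

Conversely, let I have transverse rank 0. Then M = 0, so 𝓛E(ξ) = c·ω(ξ) for some $E\in I_m$ and some holomorphic c ≠ 0. We may take m large.

*An equation of order zero.* Suppose the stalk of $I_m$ at (0,0) contains no nonzero element of ℂ{x,y}. By the Nullstellensatz, its generators have a common zero algebraic over Frac ℂ{x,y}. A branch of this zero is a holomorphic family σ(x,y) of m-jets from x to y solving $I_m$, defined near some generic pair (p,q).

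By (C), E vanishes on σ(p,y)∘σ(p,q)⁻¹. This jet goes from q to y and is the identity when y = q. Differentiating in y at q gives $c(q)\,\omega_q=0$, a contradiction.

So I contains a nonzero germ in ℂ{x,y}. By Lemma 1, near each generic (p,p) this germ vanishes on the hypersurface $\Sigma_p$ of pairs lying in the same plaque. One of its irreducible factors R vanishes on $\Sigma_p$ for a sequence of points p → 0. In particular R(x,x) = 0.

Let Y be a holomorphic tangent field, acting on either x or y. Then YR vanishes on the same hypersurfaces $\Sigma_p$. Coprime germs remain coprime at nearby points, so R divides YR.

*A first integral.* We use Weierstrass preparation, as in [2, Proposition 4.5] and Malgrange's suggestion in [2, Remarque 4.6].

Suppose first that R(x,0) ≠ 0. After a linear change of coordinates and multiplication by a unit, R is a Weierstrass polynomial in x₁. For Y acting on y, the multiple YR of R has lower degree in x₁, so YR = 0. Thus every Y kills the Taylor coefficients of R with respect to x. They are not all constant, since R(x,x) = 0 and R ≠ 0. One of them is therefore a first integral.

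Suppose now that R(x,0) = 0. Then R is a nonunit of K₀[[y]], where K₀ = Frac ℂ{x}. After a linear change of coordinates, formal preparation writes R as a unit times a Weierstrass polynomial W of positive degree in y₁. For Y acting on x, the same degree argument gives YW = 0. It remains to show that W has a nonconstant coefficient.

If not, then W ∈ ℂ[[y]], so W divides R and every ∂R/∂xᵢ in K₀[[y]]. By uniqueness of Weierstrass division, it also divides them in ℂ[[x,y]]. Coprime convergent series remain coprime as formal series, so the irreducible R divides every ∂R/∂xᵢ. Then all x-derivatives of R vanish on the diagonal, which forces R = 0. This contradiction finishes the proof. ∎

### 5.4 Proof of (b)

**3 ⇒ 2.** A strongly normal extension has finite transcendence degree.

**2 ⇒ 1.** Lemma 2 and Theorem A give an admissible groupoid of transverse rank 3, and such a groupoid is proper.

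**1 ⇒ 3.** Let r be the transverse rank of a proper admissible groupoid. We first show that r ≤ 3.

Suppose r = ∞. By Section 3, 𝔤 contains all infinitesimal automorphisms of 𝓕. In a generic flow box, their flows generate the small translations and the connected group of m-jets of automorphisms fixing the centre. By Lemma 1 and (C), each global $E\in I_m$ vanishes on an open subset of the manifold of m-jets of automorphisms between regular points. This manifold is connected, so E vanishes on all of it. By continuity every local automorphism is a solution, contradicting properness.

So r is finite, and Lie's classical argument applies. By Lemma 1 and (C), commutators of flows of fields in 𝔤 are solutions. Hence 𝔤 is closed under brackets. At a generic point p, the vector $(u,\dots,u^{(r-1)})(p)$ is arbitrary and determines u. The nonzero fields induced on a transversal therefore vanish at p to exactly the orders 0, …, r−1. If r ≥ 2, fields of orders r−1 and r−2 have a bracket of order 2r−4. Thus 2r−4 ≤ r−1, that is, r ≤ 3.

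Theorem A, or §5.3 if r = 0, now gives a sequence of length 3. Consider the field K(Ψ) generated by the entries of a fundamental solution of (4), inside the meromorphic germs at a point p ∈ U. Its field of constants is ℂ. Every differential embedding over K multiplies Ψ by a constant invertible matrix. So K(Ψ) is strongly normal, and it contains the first integral $H_p$. ∎

## References

[1] G. Casale, *Suites de Godbillon–Vey et intégrales premières*, C. R. Acad. Sci. Paris, Sér. I 335 (2002), 1003–1006.

[2] G. Casale, *Feuilletages singuliers de codimension un, groupoïde de Galois et intégrales premières*, Ann. Inst. Fourier 56 (2006), 735–779. Numbering follows arXiv:math/0503348.

[3] G. Casale, *Le groupoïde de Galois de P₁ et son irréductibilité*, Comment. Math. Helv. 83 (2008), 471–519.

[4] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, Springer, 1970.

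[5] G. Fazoli, *Jets of flat partial connections*, arXiv:2505.11662.

[6] M. Kashiwara, *D-modules and Microlocal Calculus*, Transl. Math. Monogr. 217, Amer. Math. Soc., 2003.

[7] J. Lei, *On a classification of polynomial differential operators*, arXiv:1104.4525.

[8] B. Malgrange, *Le groupoïde de Galois d'un feuilletage*, in Essays on Geometry and Related Topics, Monogr. Enseign. Math. 38 (2001), 465–501.

[9] B. Malgrange, *On nonlinear differential Galois theory*, Chinese Ann. Math. Ser. B 23 (2002), 219–226.

[10] M. F. Singer, *Liouvillian first integrals of differential equations*, Trans. Amer. Math. Soc. 333 (1992), 673–688.
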